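\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathscr N}\newcommand{\kk}{\mathsf k}\newcommand{\hh}{\mathfrak h}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotics of Even Degree Orthogonal Laurent Polynomials\\ for Lipschitz External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

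\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\bpi_{2n}$ be the monic Laurent polynomial of even degree orthogonal with respect to $e^{-\NN V(s)}ds$, with $\NN/n\to1$. McLaughlin, Vartanian and Zhou found its asymptotics, and those of its norm, for real analytic and regular $V$. It is proved here that the leading theta-function terms remain correct for locally Lipschitz $V$, and even for $V\in W^{1,p}_{\rm loc}$, $p>1$, with any finite number of bands. Regularity of the equilibrium density is replaced by a Szeg\H{o} condition. Pointwise trigonometric and Airy formulae hold near regular points where $V$ is of class $C^{1,\alpha}$ and $C^{1,\frac12+\alpha}$, respectively, however rough $V$ is elsewhere. The global hypotheses are sharp. The formulae fail for every modulus of continuity weaker than Lipschitz, for $p=1$, and for $C^\infty$ fields whose density misses the Szeg\H{o} condition by an arbitrarily small margin.

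\medskip\noindent
\textbf{Key words.} Equilibrium measures, Hankel determinants, Laurent polynomials, multipliers, parametrices, Szeg\H{o}--Widom asymptotics.
\end{abstract}

\section{Introduction and Background}

In the strong Hamburger moment problem, moments of both positive and negative order are prescribed, and orthogonal Laurent polynomials take the place of orthogonal polynomials \cite{JTN}. The measure considered here is $e^{-\NN V(s)}ds$, $\NN\in\mathbb N$, where the external field $V\colon\R\setminus\{0\}\to\R$ satisfies
\begin{gather}
V\in W^{1,p}_{\rm loc}(\R\setminus\{0\})\quad\text{for some }p\in(1,\infty),\tag{V1}\\
V(x)/\ln(x^2+1)\to+\infty\quad\text{as }|x|\to\infty,\tag{V2}\\
V(x)/\ln(x^{-2}+1)\to+\infty\quad\text{as }x\to0.\tag{V3}
\end{gather}
Every locally Lipschitz function satisfies (V1). Let $\bpi_{2n}(z)=z^n+\dots+\nu_{-n}z^{-n}$ be orthogonal to $z^{-n},\dots,z^{n-1}$, and let $\phi_{2n}=\xi_n^{(2n)}\bpi_{2n}$ be the orthonormal Laurent polynomial. With $c_k=\int s^ke^{-\NN V(s)}ds$ and $H^{(l)}_k=\det(c_{l+i+j})_{i,j=0}^{k-1}$,
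\[
(\xi_n^{(2n)})^2=\|\bpi_{2n}\|^{-2}=H^{(-2n)}_{2n}/H^{(-2n)}_{2n+1}.
\]
The problem is to describe these quantities as $n\to\infty$ with $z_o:=\NN/n\to1$. Since $z^n\bpi_{2n}(z)$ is the monic orthogonal polynomial of degree $2n$ for the weight $x^{-2n}e^{-\NN V(x)}$, results on ordinary polynomials with varying weights are also relevant. The closest earlier work is the following.
\begin{enumerate}
\item[(1)] McLaughlin, Vartanian and Zhou \cite[Theorems 2.3.1, 2.3.2]{MVZ} treat real analytic $V$ with a regular equilibrium measure, in the whole plane and with $1/n$ corrections. They follow Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ}, who treat ordinary polynomials for analytic fields, regular or not, with $\NN=n$. More general poles are considered in \cite{VZ}.
\item[(2)] McLaughlin and Miller \cite{MM} treat regular fields with two Lipschitz derivatives; they give the details for one band. Levin and Lubinsky \cite{LL} treat convex fields with a H\"older derivative, for which there is only one band.
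\item[(3)] Totik \cite[Theorem 14.4]{T} obtains exterior asymptotics on one interval, when the equilibrium densities lie between two powers of the distance to the end-points. Aptekarev, Denisov and Yattselev \cite{ADY} and Denisov and Yattselev \cite{DY} extend this, still on one interval, to moving supports and to varying Szeg\H{o} measures as additional factors. Such factors are not considered here.
\item[(4)] On several intervals, the formulae go back to Widom \cite{W} for fixed weights; see \cite{KS} for polynomial fields.
\end{enumerate}

One might expect the leading terms in \cite{MVZ} to be correct for every smooth field whose equilibrium measure has finitely many bands. This is false, even for $C^\infty$ fields. What matters is the integrability of the logarithm of the equilibrium density. Under that condition (V1) suffices, although the density may then be unbounded, and may vanish, at a dense set of points.

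The proof starts from Widom's observation \cite{W} that a single trial polynomial of nearly minimal norm determines the asymptotics. Totik's discretisation \cite{T}, which puts zeros at barycentres, produces such a polynomial for well-behaved densities. For rough densities its error is not square integrable. The main new step is to remove this error by a multiplier. The idea of a multiplier is due to Beurling and Malliavin \cite{BM}, and its construction from an obstacle problem is due, in their setting, to Koosis \cite{K2}. The local formulae then follow from the $\db$ method of \cite{MM} and Levinson's normal family theorem.

The paper is arranged as follows. Section~2 describes the model problem and states the results. In Section~3 the equilibrium measure is discretised. Section~4 constructs trial polynomials and parametrices, and Section~5 completes the asymptotic analysis. The counterexamples are in the Appendix.

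\begin{remark}
The proofs use only the form $e^{-2mQ_n}$ of the weight in degree $m$, the growth of $Q_n$, and the precompactness of $\{Q_n\}$ in $W^{1,p}$ near the supports. They therefore apply to ordinary orthogonal polynomials as well.\hfill$\blacksquare$
\end{remark}

\section{The Model Problem, the Riemann--Hilbert Problem, and Summary of Results}

\begin{center}\textsc{Notational Conventions}\end{center}
\begin{enumerate}
\item[(1)] $m:=2n$. The constants $c,C>0$ do not depend on $n$. The Lebesgue measure of a set $A$ is $|A|$, and $p'=p/(p-1)$.
\item[(2)] Powers and logarithms are principal, $y=\Im z$, and subscripts $\pm$ denote boundary values from $\C_\pm$. Also $\sigma_3=\operatorname{diag}(1,-1)$, $\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and $\mathsf U=2^{-1/2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$.
\item[(3)] On $\T=\R/2\pi\mathbb Z$, $|t-s|$ is the distance, $\kk(t)=\ln|2\sin(t/2)|$, and $\Lambda$ multiplies the $l$th Fourier coefficient by $|l|$. Thus $\kk*\Lambda w=-\pi(w-\bar w)$, where $\bar w$ is the mean of $w$.
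\item[(4)] For real $h\in C^{1,\alpha}$, set $h^\sharp(x+iy)=h(x)+\frac i2(h(x+y)-h(x-y))$. Then $\db h^\sharp=O(|y|^\alpha)$.
\end{enumerate}

\subsection{The Theta-Function Model: Preliminaries}

Let $J=\bigcup_{j=1}^{N+1}[b_{j-1},a_j]$, $N\ge0$, be a union of disjoint \emph{bands}, and let $\Omega\in\R^N$. The model problem asks for a $2\times2$ matrix $M$, holomorphic off $[b_0,a_{N+1}]$, with $M(\infty)=I$, with at most inverse fourth-root singularities at the end-points, and with
\[
M_+=M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on }J,\qquad M_+=M_-e^{-i\Omega_j\sigma_3}\ \text{on }(a_j,b_j).
\]
It has a unique solution, given by Riemann theta functions \cite[Section 4.2]{DKMVZ}, \cite[Lemma 4.5]{MVZ}. Write $F=M_{11}$, $G=M_{12}$. The following standard properties are used.
\begin{enumerate}
\item[(M1)] $\det M=1$. On $J$, $F_-=\overline{F_+}$ and $G_\pm=\pm F_\mp$.
\item[(M2)] Away from $\partial J$, $M$ and $M_\pm$ depend continuously on the end-points and on $\Omega$ modulo $2\pi$. On compact sets of these parameters, $|M(z)|\le C(1+\dist(z,\partial J)^{-1/4})$.
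\item[(M3)] Near $a=a_j$, with $\Omega_{N+1}:=0$, one has $Me^{\pm i\Omega_j\sigma_3/2}=\mathsf E(z)(z-a)^{-\sigma_3/4}\mathsf U$ in $\C_\pm$, where $\mathsf E$ is holomorphic and $\det\mathsf E=1$. Left end-points are analogous.
\end{enumerate}
Set $\hh=-2\pi i\lim_{z\to\infty}zG(z)$. For $N=0$, $\hh=\pi|J|/2$. In general $\hh=\pi/\Xi^\flat$, where $\Xi^\flat$ is the theta quotient in \cite[Theorem 2.3.2]{MVZ}.

\subsection{The Equilibrium Measure and the Riemann--Hilbert Problem}

Let $Q_n=\frac14z_oV+\frac12\ln|x|$. Its equilibrium measure $\mu_n$ is the probability measure, with support $J_n$, for which
\[
\Phi_n(x):=z_oV(x)+2\ln|x|+\ell_n-4\int\ln|x-s|\,d\mu_n(s)
\]
is non-negative and vanishes on $J_n$, quasi-everywhere, for some constant $\ell_n$ \cite[Chapter I]{ST}. The sets $J_n$ lie in a fixed compact subset of $\R\setminus\{0\}$. Put
\begin{gather*}
g_n(z)=m\int\ln(z-s)\,d\mu_n(s),\qquad u_n=\Re g_n,\qquad\theta_n(x)=\pi m\,\mu_n([x,\infty)),\\
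P_n=z^n\bpi_{2n},\qquad f_n=P_ne^{-g_n},\qquad\Pi_n=P_ne^{-u_n}\ \text{ on }\R .
\end{gather*}
Then $f_{n\pm}=\Pi_ne^{\mp i\theta_n}$. With the minimum taken over monic polynomials of degree $m$,
\begin{equation}\label{min}
e^{-n\ell_n}\|\bpi_{2n}\|^2=\int_\R\Pi_n^2e^{-n\Phi_n}dx=\min_P\int_\R|P|^2e^{-2u_n-n\Phi_n}dx .
\end{equation}
The first row of the normalised Fokas--Its--Kitaev matrix \cite{FIK} is $T_n=(f_n,\tilde f_n)$, where
\[
\tilde f_n(z)=\frac{e^{g_n(z)}}{2\pi i}\int_\R\frac{P_ne^{-2u_n-n\Phi_n}}{s-z}\,ds=\frac{z^{-n}e^{g_n(z)-n\ell_n}}{2\pi i}\int_\R\frac{\bpi_{2n}e^{-\NN V}}{s-z}\,ds .
\]
The two integrals agree by orthogonality. By the Plemelj formula,
\begin{equation}\label{jump}
T_{n+}=T_{n-}\begin{pmatrix}e^{-2i\theta_n}&e^{-n\Phi_n}\\0&e^{2i\theta_n}\end{pmatrix}\quad\text{on }\R\setminus\{0\}.
\end{equation}

\subsection{Summary of Results}

The following hypotheses refer to the given sequence of pairs $(\NN,n)$.
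\begin{enumerate}
\item[(H1)] $J_n$ consists of $N+1$ bands, whose lengths and mutual distances are bounded below.
\item[(H2)] The density $\psi_n$ of $\mu_n$, which exists by Lemma~\ref{dens}, satisfies
\[
\lim_{\varepsilon\downarrow0}\ \sup_n\int_{J_n\cap\{\psi_n<\varepsilon\}}\ln\frac1{\psi_n(x)}\,\frac{dx}{\dist(x,\partial J_n)^{1/2}}=0 .
\]
\item[(H3)] $\int_{\R\setminus J_n}e^{-n\Phi_n}dx\to0$.
\end{enumerate}
For $\NN=n$ they say only that the support is a finite union of intervals, that the density satisfies Szeg\H{o}'s condition, and that the variational inequality is strict almost everywhere off the support. Let $M_n,F_n,G_n,\hh_n$ be the model quantities for $J=J_n$ and $\Omega_j=2\theta_n(a_j)$.

\begin{theorem}\label{A}
Assume \textup{(V1)--(V3)} and \textup{(H1)--(H3)}. Then, as $n\to\infty$:
\begin{enumerate}
\item[\rm(1)] uniformly for $\dist(z,J_n)\ge\varepsilon$, for each $\varepsilon>0$,
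\[
\bpi_{2n}(z)=z^{-n}e^{g_n(z)}\bigl(F_n(z)+o(1)\bigr),
\]
and $\tilde f_n=G_n+o(1)$ locally uniformly in $\C\setminus\R$;
\item[\rm(2)] $\displaystyle\int_{J_n}\bigl|x^n\bpi_{2n}e^{-u_n}-2\Re(F_{n+}e^{i\theta_n})\bigr|^2dx\to0$;
\item[\rm(3)] $\displaystyle(\xi_n^{(2n)})^2=\frac{H^{(-2n)}_{2n}}{H^{(-2n)}_{2n+1}}=\frac{e^{-n\ell_n}}{\hh_n}\,(1+o(1))$.
\end{enumerate}
Given the other hypotheses, \textup{(H3)} is also necessary for \textup{(3)}.
\end{theorem}

For a right end-point $a$ of $J_n$, define $\zeta_n$ near $a$ by
\[
\tfrac23(-\zeta_n(x))^{3/2}=\pi\mu_n([x,a])\quad(x\le a),\qquad\tfrac23\zeta_n(x)^{3/2}=\tfrac14\Phi_n(x)\quad(x\ge a).
\]
Left end-points are treated by replacing $V(x)$ with $V(-x)$.

\begin{theorem}\label{B}
Assume the hypotheses of Theorem~\ref{A}. Let $\delta>0$ and $0<\alpha<\frac12$, and let the bounds below be uniform in $n$. There is $\delta'>0$ such that the following hold.
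\begin{enumerate}
\item[\rm(1)] If $V\in C^{1,\alpha}$ and $\psi_n\ge c$ on $[x_n-\delta,x_n+\delta]\subset J_n$, then, uniformly for $z\in\overline{\C_\pm}$, $|z-x_n|\le\delta'$,
\[
f_n(z)=F_n(z)\pm G_n(z)e^{\mp2i\theta_n^\sharp(z)}+o(1).
\]
\item[\rm(2)] Let $a$ be a right end-point of $J_n$. If $V\in C^{1,\frac12+\alpha}$ on $[a-\delta,a+\delta]$ and $c\le\psi_n(x)/\sqrt{a-x}\le C$ on $[a-\delta,a)$, then, uniformly for $z\in\overline{\C_\pm}$, $|z-a|\le\delta'$,
\begin{align*}
f_n(z)={}&\sqrt\pi\,e^{\frac23\xi^{3/2}}\Bigl[(F_n-i\widehat G_n)\,\xi^{1/4}\Ai(\xi)-(F_n+i\widehat G_n)\,\xi^{-1/4}\Ai'(\xi)\Bigr]\\
&+o\bigl((|z-a|+n^{-2/3})^{-1/4}\bigr),
\end{align*}
where $\xi=m^{2/3}\zeta_n^\sharp(z)$ and $\widehat G_n=G_ne^{\mp2i\theta_n(a)}$.
\end{enumerate}
\end{theorem}

In particular, suppose that $V\in C^{1,\beta}_{\rm loc}$ with $\beta>\frac12$, that (H1) and (H3) hold, and that $\psi_n\asymp\dist(\cdot,\partial J_n)^{1/2}$ on $J_n$. Then the two theorems give asymptotics in the entire complex plane.

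\begin{corollary}\label{cor}
For real analytic $V$ satisfying \textup{(V2)} and \textup{(V3)}, regular or not, \textup{(H1)} implies \textup{(H2)} and \textup{(H3)}.
\end{corollary}

For analytic $V$, (H1) holds whenever $\NN=n$, and it holds in the regular setting of \cite{MVZ}. The next theorem shows that neither (V1) nor (H2) can be relaxed.

\begin{theorem}\label{C}
Let $\NN=n$. In each case below there is a field $V$ satisfying \textup{(V2)}, \textup{(V3)}, \textup{(H1)} and \textup{(H3)}, with $J_n=[1,3]$, for which
\[
\limsup_{n\to\infty}e^{-n\ell_n}\|\bpi_{2n}\|^2=\infty,\quad\text{although }\hh_n=\pi .
\]
\begin{enumerate}
\item[\rm(a)] Let $\varpi>0$ be increasing, with $\varpi(t)/t\to\infty$ as $t\downarrow0$. Then $V$ can be chosen locally absolutely continuous, with local modulus of continuity $O(\varpi)$, and such that \textup{(H2)} holds.
\item[\rm(b)] Let $\Upsilon\ge0$ be increasing, with $\Upsilon(t)/t\to0$ as $t\to\infty$. Then $V$ can be chosen in $C^\infty(\R\setminus\{0\})$, with a density $\psi$ that has only one zero in $(1,3)$ and satisfies
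\[
\int_1^3\Upsilon\bigl(\ln^+(1/\psi)\bigr)\,\frac{dx}{\sqrt{(x-1)(3-x)}}<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Only leading terms are obtained; the $1/n$ corrections of \cite{MVZ} are not. Sequences along which a band or a gap shrinks to a point, such as the birth of a band \cite{Cl}, are not covered. Part (b) shows that (H2) is optimal among integral conditions on the size of $\ln\psi$. It does not say that (H2) is necessary for each individual field.\hfill$\blacksquare$
\end{remark}

\section{The Equilibrium Measure and its Discretisation}

Parametrise a band by $x=x_0+r_0\cos t$. A measure on the band then corresponds to a measure on $[0,\pi]$, which is extended evenly to $\T$. Its density in $t$ is called its \emph{angular density}. For two points $x,x'$ of the band,
\begin{equation}\label{cos}
\ln|x-x'|=\kk(t-t')+\kk(t+t')+\ln(r_0/2).
\end{equation}

\begin{lemma}\label{dens}
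Under \textup{(V1)} and \textup{(H1)}, $\mu_n$ is absolutely continuous, and its angular densities $\rho_{n,j}$ form a precompact set in $L^p(\T)$. Under \textup{(H2)}, the functions $\ln^+(1/\rho_{n,j})$ are uniformly integrable.
\end{lemma}

\begin{proof}
By \eqref{cos} and the variational equality, the convolution of $\kk$ with the angular measure equals $Q_n(x_0+r_0\cos t)$, minus the potential of the other bands, plus a constant. The potential of the other bands is bounded in $C^2$. The $t$-derivatives of $Q_n(x_0+r_0\cos t)$ are precompact in $L^p(\T)$, because $|\sin t|^p\le|\sin t|$ and affine changes of variable act continuously on $L^p$. Comparing Fourier coefficients, the angular measure is its mean plus a multiple of the conjugate function of the $t$-derivative of this convolution. M.~Riesz's theorem gives the first claim. The second holds because $\ln|\sin t|$ is integrable.
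\end{proof}

Consequently the potentials $u_n/m$ are equicontinuous on compact sets, $\ell_n$ is bounded, and the variational conditions hold everywhere.

\begin{lemma}\label{RL}
Let $\rho_m\to\rho$ in $L^1$ of an interval, with $\rho>0$ a.e., and let $\vartheta_m$ be real with $\vartheta_m'=\pm m\rho_m$. Then $e^{2\pi i\vartheta_m}\to0$ weak-$*$ in $L^\infty$.
\end{lemma}

\begin{proof}
For $h\in C^1$, integration by parts gives $\int e^{2\pi i\vartheta_m}\rho_mh=O(1/m)$. The functions $\rho h$ are dense in $L^1$.
\end{proof}

Let $\nu$ be an even measure on $\T$ with a.e.\ positive density and integer mass on $[0,\pi]$. Cut $[0,\pi]$ into consecutive intervals of unit mass, and reflect them. These intervals are the \emph{cells} of $\nu$. Let $[\nu]$ consist of a unit mass at the barycentre of each cell. The central result of this section is the following.

\begin{proposition}\label{key}
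Let $\nu_m=m\rho_m\,dt$ be such measures. Suppose that $\rho_m\to\rho$ in $L^p(\T)$ and that the functions $\ln^+(1/\rho_m)$ are uniformly integrable. Let $K_m\to\infty$. Then there are such measures $\nu_m'$, with the same masses, for which $X_m=\kk*([\nu_m']-\nu_m)$ satisfies:
\begin{enumerate}
\item[\rm(i)] $e^{X_m}\le K_m$ for large $m$;
\item[\rm(ii)] $e^{2X_m}\to2$ weakly in $L^1(\T)$;
\item[\rm(iii)] the Poisson integral of $X_m$ tends to $0$ locally uniformly in the disc.
\end{enumerate}
\end{proposition}

Two lemmas are needed. The first supplies the multiplier. Its two-sided bound on $\Lambda w$ is of Lewy--Stampacchia type \cite{LS}.

\begin{lemma}\label{mult}
Let $h\in C^\infty(\T)$ be even, with $0\le h\le d$ and $|\Lambda h|\le b^+$. Let $Y\subset\T$ be even, with $|Y|<2\pi$, and let $b^\pm>0$. There is an even continuous $w$ with
\[
h\le w\le d,\qquad-b^-\mathbf 1_{\T\setminus Y}\le\Lambda w\le b^+,\qquad\int w\le\int h+d\Bigl(|Y|+\frac{2\pi b^+}{b^-}\Bigr).
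\]
\end{lemma}

\begin{proof}
Minimise $\frac12\langle\Lambda^{-1}\sigma,\sigma\rangle-\langle h,\sigma\rangle$ over all $\sigma$ with $\int\sigma=0$ and $-b^-\mathbf 1_{\T\setminus Y}\le\sigma\le b^+$. This set is convex and weakly compact in $L^2$, and the functional is strictly convex. So the minimiser exists, is unique, and is even. By the first variation, for a suitable constant the function $w=\Lambda^{-1}\sigma+\text{const}\in H^1$ satisfies
\[
\sigma=b^+\ \text{ a.e.\ on }\{w<h\},\qquad\sigma=-b^-\mathbf 1_{\T\setminus Y}\ \text{ a.e.\ on }\{w>h\}.
\]
For $v\in H^1$, the quantity $\langle\Lambda v,v^+\rangle$ is a positive multiple of
\[
\iint\frac{(v(s)-v(t))(v^+(s)-v^+(t))}{\sin^2((s-t)/2)}\,ds\,dt .
\]
Hence $v^+$ is constant if $\Lambda v\le0$ on $\{v>0\}$. This applies to $v=h-w$ and to $v=w-d$. In either case a positive constant would contradict $\int\sigma=0$. Thus $h\le w\le d$. Finally,
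\[
b^-|\{w>h\}\setminus Y|=-\int_{\{w>h\}}\sigma=\int_{\{w=h\}}\sigma\le2\pi b^+,
\]
and $\int w\le\int h+d\,|\{w>h\}|$.
\end{proof}

For a point $t$ and a cell $I$, write $\delta_I=\dist(t,I)$. Since $|\kk''(s)|\le C|s|^{-2}$, Taylor's formula at the barycentre shows that $I$ contributes $O(|I|^2/\delta_I^2)$ to $\kk*([\nu]-\nu)(t)$. Comparison with $\int_{|s-t|>L}|s-t|^{-2}ds$ gives
\begin{equation}\label{short}
\sum_{|I|\le L',\ \delta_I>L}\frac{|I|^2}{\delta_I^2}\le\frac{8L'}L\qquad(L'\le L).
\end{equation}
If $\nu=m\varrho\,dt$, then $\varrho<2/S$ on at least half of any cell longer than $S/m$. Therefore
\begin{equation}\label{long}
\sum_{|I|>S/m}|I|\le2\,|\{\varrho<2/S\}|.
\end{equation}

\begin{lemma}\label{point}
Let $0<\lambda\le L$. If every cell with $\delta_I\le L$ has $|I|\le L$, then
\[
\kk*([\nu]-\nu)(t)\le C+2\ln\frac L\lambda+\int\ln^+\frac\lambda{|t-s|}\,d\nu(s)+C\sum_{\delta_I>L}\frac{|I|^2}{\delta_I^2}.
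\]
\end{lemma}

\begin{proof}
The cells with $\delta_I>L$ give the last term. For the others, write $\kk(s)=\ln|s|+\kk_1(s)$ with $\kk_1$ Lipschitz, and replace $\ln|s|$ by $\ln\max(|s|,\lambda)$. This increases the contribution of the atoms, and changes that of $\nu$ by at most the third term. Each cell then contributes at most the oscillation of the new kernel on it. These oscillations add up to at most the variation on $\{|s|\le2L\}$, which is at most $C+2\ln(L/\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Fatou's lemma, $\rho>0$ a.e. Fix a large $R$; it will tend to infinity in Step~5. Constants do not depend on $R$. Put
\[
R_j=R^{2^j},\qquad L_j=R_j^2/m,\qquad Y_j=\{\rho_m<1/R_j\}\qquad(0\le j\le j_*),
\]
where $j_*$ is the last index with $R_j^4\le m$.

\emph{Step 1: exceptional sets.} Consider the Marcinkiewicz-type sum
\[
A_j(t)=\sum_K\frac{|K|^2}{(|K|+\dist(t,K))^2},
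\]
taken over the cells $K$ of $\nu_m$ with $|K|>L_j$. By \eqref{long}, $\int A_j\le6|Y_j|$. Let $B_j$ be the set of $t$ at which at least one of the following holds:
\begin{equation}\label{bad}
A_j(t)\ge\frac1{100},\qquad\int_{|s-t|\le L_j}\rho_m^p\ge R_jL_j,\qquad\int_{|s-t|\le L_j}\rho_m\le\frac{L_j}{R_j}.
\end{equation}
Let $|t'-t|\le L_j$. In the first case $A_j(t')\ge1/400$. In the second, $\int_{|s-t'|\le2L_j}\rho_m^p\ge R_jL_j$. In the third, $|Y_j\cap\{|s-t'|\le2L_j\}|\ge L_j$. Integrating in $t'$ shows that the $L_j$-neighbourhood of $B_j$ has measure at most $C(|Y_j|+1/R_j)$.

\emph{Step 2: the error off $B_j$.} Let $\nu'=m\rho'dt$ be any measure of the above kind with $\rho_m/2\le\rho'\le\rho_m+1$. Put $\mathcal E=\kk*([\nu']-\nu')$, and let $t\notin B_j$.

A cell $I$ of $\nu'$ has $\nu_m$-mass at most $2$, so it overlaps at most three cells of $\nu_m$. If $|I|>3L_j$, one of these, $K$, has $|K|\ge|I|/3>L_j$. Since $A_j(t)<1/100$, one has $\dist(t,K)>9|K|$, and so $\delta_I\ge\frac23\dist(t,K)>3L_j$. The cells $I$ attached to one $K$ have total length at most $7|K|$. They therefore contribute at most $CA_j(t)$ to $\sum|I|^2/\delta_I^2$. Together with \eqref{short}, this gives
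\begin{equation}\label{far}
|I|\le3L_j\ \text{ whenever }\delta_I\le3L_j,\qquad\sum_{\delta_I>3L_j}|I|^2/\delta_I^2\le C .
\end{equation}
Apply Lemma~\ref{point} with $L=3L_j$ and $\lambda=R_j^{-3/(p-1)}/m$. By H\"older's inequality and the failure of the second condition in \eqref{bad}, its integral term is at most $CR_j^{3/p}(m\lambda)^{1/p'}+2m\lambda\le C$. With $L=\pi$ and $\lambda=m^{-p'}$, the same lemma gives $\mathcal E\le C\ln m$ everywhere. Since $R_{j_*}^8>m$, there is a constant $C_1$ with
\begin{equation}\label{crude}
\mathcal E\le C_1\ln R_j\ \text{ off }B_j,\qquad\mathcal E\le C_1\ln R_{j_*}\ \text{ on }\T .
\end{equation}

\emph{Step 3: the multiplier.} Let $d_j=2C_1\ln R_j$. By mollification, choose an even smooth $h_j$ with $0\le h_j\le d_j$, equal to $d_j$ on $B_j$, supported in the $L_j$-neighbourhood of $B_j$, and with $|h_j''|\le Cd_j/L_j^2$. Then $|\Lambda h_j|\le Cd_j/L_j$. Let $w_j$ be given by Lemma~\ref{mult} with $Y=Y_j$, $b^+=Cd_j/L_j$ and $b^-=mR_j^{-3/2}$. Put
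\[
w=\sum_jw_j,\qquad\rho'=\rho_m+\frac{\Lambda w}{\pi m},\qquad\nu_m'=m\rho'dt .
\]
Since $b^-\mathbf 1_{\T\setminus Y_j}\le mR_j^{-1/2}\rho_m$, for large $R$ one has
\begin{equation}\label{close}
\rho'\ge\rho_m/2,\qquad|\rho'-\rho_m|\le CR^{-3/2}.
\end{equation}
The mass of $[0,\pi]$ is unchanged, so Step~2 applies to $\nu_m'$. Moreover $X_m=\mathcal E-w+\bar w$, and
\[
\bar w\le C\sum_j\ln R_j\Bigl(|Y_j|+\frac{\ln R_j}{\sqrt{R_j}}\Bigr)\le C\int_{\{\rho_m<1/R\}}\ln\frac1{\rho_m}+\frac{C\ln^2R}{\sqrt R}.
\]
Thus $\bar w\to0$ as $R\to\infty$, uniformly in $m$.

If $t\in B_0$, let $j$ be the largest index with $t\in B_j$. By \eqref{crude}, used at level $j+1$ if $j<j_*$, one has $\mathcal E(t)\le d_j\le w(t)$. Hence
\begin{equation}\label{damp}
\mathcal E-w\le0\ \text{ on }B_0,\qquad\mathcal E-w\le C_1\ln R\ \text{ on }\T .
\end{equation}

\emph{Step 4: a bound independent of $R$.} There is a constant $C_2$ such that, for each fixed large $R$,
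\begin{equation}\label{exc}
|\{t\notin B_0:\mathcal E(t)>C_2\}|\to0\qquad(m\to\infty).
\end{equation}
Indeed, translation is continuous in $L^p$, so for each fixed $S$
\begin{equation}\label{leb}
m\int_{|s-t|\le S/m}|\rho_m(s)-\rho(t)|^p\,ds\to0\quad\text{in }L^1(dt).
\end{equation}
Take $S=6R^2$, and discard a set of measure $o(1)$ so that \eqref{leb} is uniformly $o(1)$. Let $t\notin B_0$ be a remaining point. The failure of the third condition in \eqref{bad} gives $\rho(t)\ge1/(3R)$. So $|\rho'-\rho_m|\le\rho(t)/10$ by \eqref{close}.

Put $L=2/(m\rho(t))\le3L_0$. Every interval of length $L$ within distance $6L_0$ of $t$ has $\nu_m'$-mass at least $1.8-o(1)$. By \eqref{far}, all cells with $\delta_I\le3L_0$ are therefore shorter than $L$. Apply Lemma~\ref{point} with $\lambda=L$. Its integral term is at most $2.2\,m\rho(t)L+o(1)$, by \eqref{leb} and H\"older's inequality. Its last term is bounded by \eqref{short} and \eqref{far}. This proves \eqref{exc}.

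\emph{Step 5: passage to the limit.} Let $R=R(m)\to\infty$ so slowly that $e^{\bar w}R^{C_1}\le K_m$, and that $R^{2C_1}$ times the measure in \eqref{exc} tends to $0$. Then \eqref{damp} gives (i), and also shows that the functions $e^{2X_m}$ are uniformly integrable. Moreover $w\to0$ in $L^1$ and $\rho'\to\rho$ in $L^p$. Set $\vartheta(t)=m\int_0^t\rho'$. The claim is that
\begin{equation}\label{meas}
e^{\mathcal E}-2|\cos\pi\vartheta|\to0\quad\text{in measure}.
\end{equation}

First consider the cells with $\delta_I>S/m$. Those with $|I|\le\sqrt S/m$ contribute $O(S^{-1/2})$ to $\mathcal E$, by \eqref{short}. The longer ones have total length $\eta\le2|\{\rho_m<4/\sqrt S\}|$, by \eqref{long}. Outside their triples, a set of measure at most $3\eta$, they contribute a function of $L^1$-norm $O(\eta)$. So the contribution of all these cells tends to $0$ in measure as $S\to\infty$, uniformly in $m$.

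For the remaining cells use the variable $v=m\rho(t)(s-t)$. Relation \eqref{leb} holds for $\rho'$ too. Along a subsequence of any given sequence, for a.e.\ $t$, the density of $\nu_m'$ in $v$ therefore tends to $1$ in $L^p_{\rm loc}$. Up to $o(1)$, the cells near $t$ become $[j-\vartheta(t),j+1-\vartheta(t)]$, $j\in\mathbb Z$, and their barycentres become their midpoints. Euler's product and Stirling's formula give
\[
\sum_{j\in\mathbb Z}\Bigl(\ln|j+\tfrac12-\vartheta|-\int_j^{j+1}\ln|v-\vartheta|\,dv\Bigr)=\ln|2\cos\pi\vartheta| ,
\]
where the terms are $O(|j-\vartheta|^{-2})$. Letting $m\to\infty$ and then $S\to\infty$ proves \eqref{meas}.

By uniform integrability, $e^{2X_m}-2-2\cos2\pi\vartheta\to0$ in $L^1$. Lemma~\ref{RL} now gives (ii). Finally, $X_m$ has mean zero, so (ii) bounds it in $L^1$. Its Fourier coefficients tend to $0$, because $w\to0$ in $L^1$ and the longest cell shrinks to a point. This gives (iii).
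\end{proof}

\section{The Model Problem and Parametrices}

It suffices to prove the asymptotic statements along a subsequence of any given sequence. By Lemma~\ref{dens}, one may thus assume that the end-points, the phases $\Omega_j$ modulo $2\pi$, and the $\rho_{n,j}\in L^p$ converge. Let $J,F,\hh$ denote the limiting model quantities.

Suppose that $f$ is holomorphic off $[b_0,a_{N+1}]$, has the jumps of $F$ in the gaps, satisfies $f(\infty)=1$, and has at most inverse fourth-root singularities. Then $fG$ is holomorphic off $J$. Cauchy's theorem and (M1) give
\begin{equation}\label{rep}
\int_J(f_+F_-+f_-F_+)\,dx=\hh,\qquad\text{in particular}\quad\hh=2\int_J|F_+|^2dx .
\end{equation}
The same holds for $J_n,F_n,\hh_n$, and $\hh_n\to\hh>0$ by (M2).

\begin{lemma}\label{trial}
Under the hypotheses of Theorem~\ref{A}, $\limsup e^{-n\ell_n}\|\bpi_{2n}\|^2\le\hh$.
\end{lemma}

\begin{proof}
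By (M1), $F$ continues analytically across the interior of $J$. It has no zero there, since a zero would annihilate the first row of $M_+$. By (M3), near an end-point $a$, $|F|$ is $|z-a|^{\gamma_a}$ times the modulus of a non-vanishing holomorphic function of $\sqrt{z-a}$, with $\gamma_a\ge-\frac14$. So $F$ has finitely many zeros. Let $q$ be the monic polynomial with these zeros. Then
\[
F(z)=q(z)\exp\int\ln(z-s)\,d\tau(s),
\]
where $2\pi\tau$ is the Laplacian of $\ln|F/q|$. The real measure $\tau$ lives on $J$ and has mass $-\deg q$. It consists of atoms $\gamma_a$ at the end-points and a part with bounded angular density. The jumps of $F$ show that $\tau((x,\infty))+\Omega_j/2\pi\in\mathbb Z$ for $x$ in the $j$th gap.

Spread each atom uniformly over the adjacent subinterval of $J$ of length $\eta$. This gives a measure with bounded angular densities $\tau_j^\eta$ and the same mass on each band, and a corresponding function $F^\eta$. Each factor $|x-a|^{\gamma_a}$ is replaced by one comparable to $(|x-a|+\eta)^{\gamma_a}$. By dominated convergence, $2\int_J|F^\eta|^2\to\hh$ as $\eta\to0$.

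Fix $\eta$. Let $\tau_n$ be the measure on $J_n$ with angular densities
\[
\tau_j^\eta\,\mathbf 1_{\{\rho_{n,j}\ge m^{-1/2}\}}+c_{n,j}\,\rho_{n,j}.
\]
The constants $c_{n,j}\to0$ can be chosen so that $m\mu_n+\tau_n$ has integer mass on each band, and total mass $m-\deg q$. These densities tend to $\tau^\eta_j$ in $L^p$, and $m\mu_n+\tau_n\ge m\mu_n/2$ for large $n$. So $D_n(z):=|q(z)|\exp\int\ln|z-s|\,d\tau_n$ is uniformly bounded on $\C$. On each band it tends to $|F^\eta|$ uniformly in $t$.

By (H3), choose $K_m\to\infty$ with $K_m^{2N+2}\int_{\R\setminus J_n}e^{-n\Phi_n}\to0$. Apply Proposition~\ref{key} to $m\mu_n+\tau_n$ on each band, and let $q_j$ be the monic polynomial whose zeros are the resulting atoms. Put
\[
X^{(j)}(z)=\ln|q_j(z)|-\int_{[b_{j-1},a_j]}\ln|z-s|\,d(m\mu_n+\tau_n)(s).
\]
By \eqref{cos}, this equals $X_m$ on the $j$th band. Off that band it is the Poisson integral of $X_m$, transplanted by the Joukowski map. Hence $X^{(j)}\le\ln K_m$ on $\C$, and $X^{(j)}\to0$ uniformly on the other bands.

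The polynomial $P=q\prod_jq_j$ is monic of degree $m$, and $|P|^2e^{-2u_n}=D_n^2\prod_je^{2X^{(j)}}$. By (ii), its integral over $J_n$ tends to $2\int_J|F^\eta|^2$. By the choice of $K_m$, its integral against $e^{-n\Phi_n}$ over $\R\setminus J_n$ tends to $0$. Use \eqref{min} and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{langer}
In Theorem~\ref{B}\textup{(1)}, $\theta_n/m$ is bounded in $C^{1,\alpha}$ near $x_n$. In Theorem~\ref{B}\textup{(2)}, $\zeta_n$ is bounded in $C^{1,\alpha}$ near $a$, and $\zeta_n'\ge c$ there.
\end{lemma}

\begin{proof}
The first claim follows from the conjugate-function formula in the proof of Lemma~\ref{dens} and Privalov's theorem.

For the second, take $a$ as origin, and put $H(z)=\int(z-s)^{-1}d\mu_n(s)$ and $h(z)=(Q_n'(0)-H(z))/\sqrt z$. The function $v(x)=(Q_n'(x)-Q_n'(0))/\sqrt{|x|}$ is of class $C^\alpha$ and vanishes at $0$. For $x<0$, $H_\pm=Q_n'\mp i\pi\psi_n$, so $h_\pm=\pi\psi_n/\sqrt{|x|}\pm iv$.

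Subtract from $h$ the Cauchy integral of $2iv\mathbf 1_{x<0}$, multiplied by a smooth cut-off. This integral is $C^\alpha$ up to each side of $\R$. The difference is holomorphic in a punctured disc. It is bounded in $L^2$ of that disc, since $H=O(1+|\ln|y||)$. So the singularity is removable, and $h$ is bounded in $C^\alpha$ up to each side of $\R$.

Let $\kappa=\Re h_+$ for $x\le0$ and $\kappa=h+v$ for $x\ge0$. Then $\kappa\in C^\alpha$ and $\kappa(0)\ge c$. Moreover $\sqrt{|x|}\,\kappa$ equals $\pi\psi_n$ on the left of $0$ and $\Phi_n'/4$ on the right. With $\tilde\kappa(x)=\frac32\int_0^1\sqrt s\,\kappa(sx)\,ds$, it follows that $\zeta_n=x\tilde\kappa^{2/3}$ and $\zeta_n'=\kappa\tilde\kappa^{-1/3}$.
\end{proof}

Take $x_n$, or $a$, as origin, and let $\mathbb D$ be a small disc about it, of radius independent of $n$. In the bulk put $r=1$ and
\[
\mathcal A=A:=M_n\bigl(I\pm e^{\mp2i\theta_n^\sharp}\sigma_-\bigr)\quad\text{in }\C_\pm .
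\]
At an end-point put $r=|z|+m^{-2/3}$, $Z=\zeta_n^\sharp$ and $\xi=m^{2/3}Z$. With $\omega=e^{2\pi i/3}$, let $\mathrm a(\xi)=-\omega^2\Ai(\omega^2\xi)$ in $\C_+$ and $\mathrm a(\xi)=\omega\Ai(\omega\xi)$ in $\C_-$. Define
\begin{gather*}
\Psi(\xi)=\sqrt{2\pi}\begin{pmatrix}\Ai&\mathrm a\\-i\Ai'&-i\mathrm a'\end{pmatrix}e^{\frac23\xi^{3/2}\sigma_3},\\
A=(Z/z)^{\sigma_3/4}m^{\sigma_3/6}\Psi(\xi),\qquad\mathcal A=\mathsf E\,A\,e^{\mp i\theta_n(a)\sigma_3},
\end{gather*}
where $\mathsf E$ is the factor in (M3) for $M_n$. It is uniformly bounded by (M2). In both cases $\det A=1$ and $\mathcal A$ has exactly the jump \eqref{jump}. At an end-point this follows from $\mathrm a_+-\mathrm a_-=\Ai$ and the definition of $\zeta_n$.

\begin{lemma}\label{par}
There is a matrix $\mathcal X$, holomorphic in $\mathbb D\setminus\R$, bounded for each $n$, and with the jump \eqref{jump}, such that
\[
\mathcal X=\mathcal A+o(r^{-1/4}),\qquad\mathcal A=O(r^{-1/4}),\qquad\mathcal X^{-1}=O(1/|y|)
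\]
uniformly, and $\mathcal X-M_n\to0$ locally uniformly in $\mathbb D\setminus\R$.
\end{lemma}

\begin{proof}
Let $W=(\db A)A^{-1}$. The first step is to prove
\begin{equation}\label{W}
r^{\sigma_3/4}A=O(1),\qquad r^{\sigma_3/4}Wr^{-\sigma_3/4}=O\bigl(m^{-\alpha/3}|y|^{\alpha/2-1}\bigr).
\end{equation}
In the bulk, $\mp\Im\theta_n^\sharp\ge cm|y|$ in $\C_\pm$. So $W=O(m|y|^\alpha e^{-cm|y|})$, which implies \eqref{W}.

At an end-point, $|Z|\asymp|z|$ and $\Im Z\asymp y$. Put $\eta=m^{2/3}|y|\le C|\xi|$. If $|\xi|\le1$, then $\Psi$ and $\Psi'$ are bounded. The second matrix in \eqref{W} is then $O(|y|^\alpha/|z|+m^{2/3}|y|^\alpha)=O(|y|^{\alpha-1})$, and $\eta\le C$.

If $|\xi|\ge1$, the Airy asymptotics \cite[Section 9.7]{DLMF} give $A=z^{-\sigma_3/4}\mathsf U\,H(\xi)L(\xi)$. Here $H=I+O(\xi^{-3/2})$ and $H'=O(\xi^{-5/2})$. Also $L=I$ for $|\arg\xi|\le2\pi/3$, and $L=I\pm e^{\frac43\xi^{3/2}}\sigma_-$ in the rest of $\C_\pm$. The second matrix in \eqref{W} is therefore at most
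\[
C|y|^{\alpha-1}\eta\bigl(|\xi|^{-5/2}+|\xi|^{1/2}e^{-c|\xi|^{1/2}\eta}\bigr)\le C|y|^{\alpha-1}\eta^{-\alpha/2}.
\]
This proves \eqref{W}. The same formulae show that $\mathcal A-M_n\to0$ off $\R$.

Now solve, with $d^2s$ denoting area,
\[
S(z)=I+\frac1\pi\iint_{\mathbb D}\frac{S(s)W(s)}{s-z}\,d^2s
\]
in the norm $\max_i\sup(|S_{i1}|+r^{1/2}|S_{i2}|)$. By \eqref{W}, the two columns of $SW$ are bounded by $Cm^{-\alpha/3}|y|^{\alpha/2-1}\|S\|$ and by $r^{-1/2}$ times this. Furthermore,
\[
\sup_z\iint_{\mathbb D}\frac{|\Im s|^{\alpha/2-1}}{|s-z|}\,d^2s<\infty,\qquad\frac{r(z)^{1/2}}{r(s)^{1/2}|s-z|}\le\frac2{|s-z|}+\frac1{|s|}.
\]
So the integral operator has norm $O(m^{-\alpha/3})$, and $\|S-I\|=O(m^{-\alpha/3})$.

For fixed $n$, $W\in L^q$ for some $q>2$. Thus $S$ is continuous and $\db S=-SW$, so that $SA$ is holomorphic off $\R$. Since $\operatorname{tr}W=0$, $\det S$ is holomorphic in $\mathbb D$. By the maximum principle it tends uniformly to $1$. Define $\mathcal X$ by replacing $A$ with $SA$ in the definition of $\mathcal A$. All the claims follow from \eqref{W} and the bound on $\|S-I\|$.
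\end{proof}

\section{Asymptotic Solution of the Riemann--Hilbert Problem}

\begin{proposition}\label{id}
Assume \textup{(V1)--(V3)}, \textup{(H1)} and \textup{(H2)}, and put $\Gamma_n=2\Re(F_{n+}e^{i\theta_n})$. Then
\begin{equation}\label{ident}
e^{-n\ell_n}\|\bpi_{2n}\|^2-\hh_n=\int_{J_n}(\Pi_n-\Gamma_n)^2dx+\int_{\R\setminus J_n}\Pi_n^2e^{-n\Phi_n}dx+o(1).
\end{equation}
If the first integral tends to $0$, then $f_n-F_n\to0$ uniformly for $\dist(z,J_n)\ge\varepsilon$.
\end{proposition}

\begin{proof}
Formula \eqref{rep} with $f=f_n$ reads $\int_{J_n}\Pi_n\Gamma_n=\hh_n$. By (M2) and Lemma~\ref{RL} in the angular variable,
\[
\int_{J_n}\Gamma_n^2=\hh_n+2\Re\int_{J_n}F_{n+}^2e^{2i\theta_n}=\hh_n+o(1).
\]
Expanding the square and using \eqref{min} gives \eqref{ident}.

For $i=1,2$, the function $(f_n-F_n)(M_n)_{i2}$ is holomorphic off $J_n$ and vanishes at infinity. It is therefore the Cauchy integral of its jump. On $J_n$,
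\[
(f_n-F_n)_\pm=(\Pi_n-\Gamma_n)e^{\mp i\theta_n}+F_{n\mp}e^{\mp2i\theta_n}.
\]
The contribution of the first term tends to $0$ by the Cauchy--Schwarz inequality, and that of the second by Lemma~\ref{RL}. Since $\det M_n=1$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{trial}, both integrals in \eqref{ident} tend to $0$. This proves (2), (3) and the first part of (1). By orthogonality, and then by (2) and Lemma~\ref{RL},
\[
f_n(z)\tilde f_n(z)=\frac1{2\pi i}\int_\R\frac{\Pi_n^2e^{-n\Phi_n}}{s-z}\,ds=\frac1{2\pi i}\int_{J_n}\frac{2|F_{n+}|^2}{s-z}\,ds+o(1)=F_nG_n+o(1).
\]
The zeros of $P_n$ are real, so $F$ has no non-real zeros by Hurwitz's theorem. This completes the proof of (1).

Conversely, suppose that (3) holds. Then both integrals in \eqref{ident} tend to $0$, and so $f_n-F_n\to0$ away from $J_n$. Since $F$ has finitely many zeros, $|\Pi_n|=|f_n|$ is bounded below on $\R\setminus J_n$ outside a set of arbitrarily small measure. As $e^{-n\Phi_n}\le1$, (H3) follows.
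\end{proof}

Let $\omega_n$ be the harmonic measure of $\overline\C\setminus J_n$ at infinity. Under (H1), its density lies between $c$ and $C\dist(x,\partial J_n)^{-1/2}$.

\begin{lemma}\label{apri}
Assume \textup{(H1)}, that $u_n$ is continuous, and that $\int_{J_n}|f_n|^2\le C$. Then $\int\bigl|\ln|f_n|\bigr|\,d\omega_n\le C$, and $|f_n(z)|\le C/y^2$ on bounded sets.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int|f_n|^{1/2}d\omega_n\le C$. Since $\ln|f_n|$ is subharmonic off $J_n$ and vanishes at infinity, $\int\ln|f_n|\,d\omega_n\ge0$. These two facts give the first claim. By Harnack's inequality in a half-plane, the harmonic measure at $z$ is at most $C\omega_n/|y|$. Apply this to the subharmonic function $|f_n|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $h$ be harmonic off $J_n$ with boundary values $\ln^+|f_n|$. Then $h-\ln|f_n|$ is non-negative and harmonic in $\C_\pm$. By Lemma~\ref{apri} and Theorem~\ref{A}(1), it is bounded at two fixed points $\pm iy_0$. Harnack's inequality gives $|f_n|\ge e^{-C/|y|}$ in $\mathbb D$. The formula for $f_n\tilde f_n$ above then yields $|T_n|\le e^{C/|y|}$ in $\mathbb D$.

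Put $\mathscr R_n=T_n\mathcal X^{-1}$. It has no jump and is bounded for each $n$, so it is holomorphic in $\mathbb D$. By Lemma~\ref{par}, $|\mathscr R_n|\le e^{C/|y|}$. By Theorem~\ref{A}(1), $\mathscr R_n\to(1,0)$ in $\mathbb D\setminus\R$.

Levinson's $\log\log$ theorem \cite[Chapter VII]{K1} implies that the holomorphic functions bounded by $e^{C/|y|}$ in a disc centred on $\R$ form a normal family. Hence $\mathscr R_n\to(1,0)$ uniformly on a smaller disc. There $T_n=\mathscr R_n\mathcal X$ equals the first row of $\mathcal A$ up to $o(r^{-1/4})$.

In the bulk this is (1). At an end-point, (M3) gives
\[
\mathcal A=M_ne^{\pm i\theta_n(a)\sigma_3}\,\mathsf U^{-1}\xi^{\sigma_3/4}\Psi(\xi)\,e^{\mp i\theta_n(a)\sigma_3},
\]
and the $(1,1)$-entry of this matrix is the expression in (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put
\[
q_n(x)=Q_n'(x)^2-2\int\frac{Q_n'(x)-Q_n'(s)}{x-s}\,d\mu_n(s).
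\]
Then $q_n=-\pi^2\psi_n^2$ on $J_n$ and $q_n=(\Phi_n'/4)^2$ off $J_n$ \cite{DKM}. Along a subsequence, $q_n\to q$ locally uniformly in a complex neighbourhood of $\R\setminus\{0\}$, and $\Phi_n\to\Phi$ locally uniformly on $\R\setminus\{0\}$. By (V2) and (V3), $q$ does not vanish identically on either half-line.

So on $J_n$, $|q_n|\ge c\prod_i|x-z_{n,i}|$ with a bounded number of factors. Thus $\ln\psi_n$ is bounded in $L^4(J_n)$, which gives (H2). Off $J$, the function $\Phi\ge0$ can vanish only at zeros of $q$. Dominated convergence gives (H3).
\end{proof}

\appendix
\section*{Appendix: Sharpness of the Hypotheses}
\setcounter{section}{1}\setcounter{lemma}{0}\setcounter{equation}{0}

Here $\NN=n$, so the equilibrium measure $\mu=\psi\,dx$ does not depend on $n$. Its support is $[1,3]$ and its potential is continuous. The obstruction is a row of spikes, each of mass $\frac34$. A polynomial of bounded norm must be small at every spike, but it has fewer zeros than there are spikes. It is therefore small along the whole row.

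\begin{lemma}\label{obs}
Let $I_k\subset[\frac32,\frac52]$ be intervals of length $l_k$, let $m_k=2n_k$, and let $s_k\to0$. Suppose that on $I_k$ the measure $m_k\mu$ agrees with an $s_k$-periodic measure of mass $\frac78$ per period. Suppose also that at least $\frac34$ of this mass lies in an interval of length $s_ke^{-d_k}$, called a spike. If
\[
l_k\ge\sqrt{s_k},\qquad e^{-d_k}\ge s_k,\qquad l_kd_k\to\infty,
\]
then $\int_1^3|f_{n_k}|^2dx\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the integrals are bounded along a subsequence, and drop the index $k$. Put
\[
U(z)=m\int_{\text{one period}}\ln|2\sin(\pi(z-t)/s)|\,d\mu(t).
\]
Then $U$ has mean zero over each real period, and $U\le\frac78\pi|y|/s+C$. On the spikes, $U\le-\frac34d+C$.

In the vertical strip over the interior of $I$, $u_n-U$ is harmonic, so it equals $\Re h$ for a holomorphic $h$. The holomorphic function $\tilde P=P_ne^{-h}$ satisfies $|\tilde P|=|f_n|e^U$. By Lemma~\ref{apri} and the sub-mean value inequality for $\ln|\tilde P|$ on circles of radius $s$,
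\[
|\tilde P(z)|\le Cs^{-2}e^{\frac78\pi|y|/s}\quad\text{for }|y|\le1,\ \Re z\in I,\ \dist(\Re z,\partial I)\ge2s .
\]

Let $I'$ be a union of periods in the middle half of $I$, with $|I'|\ge l/3$. Put $\mathcal L=l/s$ and
\[
\gamma(v)=\Bigl(\frac{\sin(v/10)}{v/10}\Bigr)^2e^{-v^2/\mathcal L}.
\]
For $x\in I'$ and $t$ in a fixed spike, integrate
\[
\frac{\tilde P(z)\,\gamma((z-x)/s)}{(z-x)\sin(\pi(z-t)/s)}
\]
around a rectangle centred near $x$. Take its half-height to be $l/10$ and its half-width to be $l/8+O(s)$, with the vertical sides midway between zeros of the sine. Since $\frac\pi8-\frac15>\frac1{10}$ and $\frac1{64}>\frac1{100}$, the integrand is $O(s^{-3}e^{-c\mathcal L})$ on all four sides. The residue theorem gives
\[
|\tilde P(x)|\le C\sum_{t+js\in I}\frac{|\tilde P(t+js)|}{1+|x-t-js|^2/s^2}+Cs^{-3}e^{-c\mathcal L}.
\]
The last term is at most $s\le e^{-d}$, because $\mathcal L\ge s^{-1/2}$. Square, integrate over $I'$, and average over $t$ in the spike:
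\[
\int_{I'}|\tilde P|^2\le Ce^{d}\int_{\text{spikes in }I}|f_n|^2e^{2U}+Ce^{-2d}\le Ce^{-d/2}.
\]
By Jensen's inequality,
\[
\int_{I'}\ln|f_n|=\int_{I'}\ln|\tilde P|\le\frac{|I'|}2\ln\frac{Ce^{-d/2}}{|I'|}\le C-\frac{ld}{12}\to-\infty .
\]
This contradicts Lemma~\ref{apri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\psi_{\rm sc}(x)=\frac2\pi\sqrt{(x-1)(3-x)}$. Given a probability density $\psi$ on $[1,3]$ equal to $\psi_{\rm sc}$ near the end-points, set
\[
V(x)=4(x-2)^2+4\int\ln|x-t|\,(\psi-\psi_{\rm sc})(t)\,dt-2\ln|x|+V_0(x).
\]
Here $V_0\ge0$ is smooth on $\R\setminus\{0\}$, equals $x^{-2}$ near $0$, and vanishes near $[1,3]$. Since $\psi_{\rm sc}$ is the equilibrium density of $(x-2)^2$, the field $V$ has equilibrium density $\psi$, with strict inequality off $[1,3]$. Conditions (V2), (V3), (H1) and (H3) hold.

Let $I_k$ have centre $x_k$ and length $l_k$. Let $\chi_k$, $0\le\chi_k\le1$, be rescalings of a fixed smooth cut-off, equal to $1$ on $I_k$ and supported in $2I_k$. Let $\eta_k$ be the $1$-periodic extension of $e^{d_k}\eta(e^{d_k}v)$, where $\eta\in C_c^\infty(0,1)$ is non-negative with integral $\frac34$. Take
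\[
\psi=\Bigl(1-\sum_k\chi_k\Bigr)\psi_0+\sum_k\varepsilon_k\chi_k(x)\bigl(\tfrac18+\eta_k(x/s_k)\bigr),\qquad\varepsilon_k=\frac1{m_ks_k}.
\]
The sums start at a large index. The function $\psi_0$ is smooth on $(1,3)$, positive for $x\ne2$, and equal to $\psi_{\rm sc}$ near the end-points. It is prescribed below near $2$, and adjusted elsewhere so that $\int\psi=1$. In both cases the parameters satisfy the hypotheses of Lemma~\ref{obs}, with $l_kd_k=k$. So it remains to check the properties claimed for $V$ and $\psi$.

(a) Let $\psi_0=\frac18$ near $2$, and put
\[
x_k=2+2^{-k},\qquad l_k=8^{-k},\qquad d_k=k8^k,\qquad\varepsilon_k=4^{-k},\qquad s_k=4^k/m_k,
\]
with $m_k$ even and very large. On $2I_k$ one has $\psi\ge4^{-k}/8$, so (H2) holds. Also $\int\psi\ln^+\psi\le C+C\sum l_k\varepsilon_kd_k<\infty$. By Zygmund's theorem the Hilbert transform of $\psi$ is locally integrable, so $V$ is locally absolutely continuous.

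Write
\[
\psi=\psi_0+\sum_k\bigl(\tfrac78\varepsilon_k-\tfrac18\bigr)\chi_k+\sum_k\beta_k,\qquad\beta_k=\varepsilon_k\chi_k\bigl(\eta_k(\cdot/s_k)-\tfrac34\bigr).
\]
The Hilbert transform of $\chi_k$ is $O(\min(1,l_k/|x-x_k|))$, and these bounds have a bounded sum. So the first sum has a Lipschitz potential.

The $L^1$-norm of the Fourier transform of $\beta_k$ is bounded independently of $s_k$. Its potential therefore has a Lipschitz constant $C_k$ independent of $s_k$. One integration by parts shows that this potential is also at most $C_ks_k$ in modulus on compact sets. Its modulus of continuity is thus at most $2C_k\min(t,s_k)$. This is at most $2^{-k}\varpi(t)$ for all $t$ once $m_k$ is large enough. Summation gives the claim.

(b) Let $\psi_0=\exp(-|x-2|^{-1/2})$ near $2$. Choose $d_k$ increasing so fast that $\Upsilon(3kd_k)\le2^{-k}d_k$ and that the intervals $2I_k$ defined by
\[
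l_k=k/d_k,\qquad x_k=2+(k\ln(1/l_k))^{-2}
\]
are disjoint. Put $s_k=e^{-d_k}$, and let $m_k$ be an even integer within $2$ of $s_k^{-2k}$.

On $2I_k$ one has $l_k^{2k}\le\psi_0\le l_k^{k/2}$. The $j$th derivatives of $\chi_k\psi_0$ and of the $k$th term of the second sum are therefore $O(l_k^{k/2-3j})$ and $O(s_k^{2k-2-2j})$, respectively. So both series converge in $C^\infty$. Hence $\psi-\psi_{\rm sc}\in C_c^\infty(1,3)$, and $V$ is smooth. The only zero of $\psi$ in $(1,3)$ is $x=2$.

Finally, $\ln(1/\psi)\le3kd_k$ on $2I_k$. These intervals contribute at most $C\sum l_k\Upsilon(3kd_k)\le C\sum k2^{-k}$ to the integral in (b). Elsewhere $\psi=\psi_0$, which satisfies Szeg\H{o}'s condition.
\end{proof}

\end{document}
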